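\documentclass[10pt]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\prob}{1\,||\,\Sigma w_jU_j}

\begin{document}

\title{A Short Proof of Fixed-Parameter Tractability for the Weighted Number of Tardy Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Hermelin, Karhi, Pinedo and Shabtay proved that minimizing the weighted number of tardy jobs on a single machine is fixed-parameter tractable in any two of three parameters: the numbers of distinct due dates, processing times, and weights. Their proof treats the three pairs separately, and rests on algorithms for integer programming in fixed dimension. We give one short proof for all three pairs, whose only outside ingredient is that linear programs are solvable in polynomial time. It applies whenever the jobs can be split into few chains of the dominance order. We also obtain their polynomial-time result for a constant number of weights or processing times by counting the states of the Lawler--Moore dynamic program.
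\end{abstract}

\section{Introduction}

This paper concerns the following single machine scheduling problem. There are $n$ jobs, numbered $1,\ldots,n$, and job $j$ has a processing time $p_j$, a due date $d_j$ and a weight $w_j$, all non-negative integers written in binary. A schedule processes the jobs one after another in some order, starting at time $0$. A job is \emph{early} if it ends by its due date, and \emph{tardy} otherwise. The task, known as $\prob$, is to find a schedule whose tardy jobs have the least total weight.

With a common due date this is the Knapsack problem, so it is NP-hard~\cite{Karp}. Lawler and Moore~\cite{LM} and Sahni~\cite{Sahni} solved it in pseudo-polynomial time, and Moore~\cite{Moore} solved the unit weight case in $O(n\lg n)$ time. Hermelin, Karhi, Pinedo and Shabtay~\cite{HKPS} studied instances whose numbers may be large but take few distinct values. Our aim is to give simpler proofs of their results.

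\subsection{Basic concepts}

A problem is \emph{fixed-parameter tractable} (FPT) in a parameter $k$ if every instance $I$ can be solved in $f(k)\cdot|I|^{O(1)}$ time, where $f$ is computable and $|I|$ is the encoding length of $I$. The parameters considered here are
\begin{itemize}
\item $\nu_d$, the number of distinct due dates;
\item $\nu_p$, the number of distinct processing times;
\item $\nu_w$, the number of distinct weights.
\end{itemize}
We use one result without proof: given a bounded linear program with rational data, one can find an optimal solution, or detect infeasibility, in time polynomial in its encoding length~\cite{Khachiyan}.

\subsection{Parameterized tractability of the problem}

The following two theorems are the results of Hermelin \emph{et al.}

\begin{theorem}[\cite{HKPS}]
\label{thm:fpt}
The $\prob$ problem is FPT in each of the parameters $\nu_d+\nu_p$, $\nu_d+\nu_w$ and $\nu_p+\nu_w$.
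\end{theorem}

\begin{theorem}[\cite{HKPS}]
\label{thm:poly}
For $\nu\in\{\nu_w,\nu_p\}$, the $\prob$ problem can be solved with $O(n^{\nu+1}\lg n)$ arithmetic operations, and hence in polynomial time for constant $\nu$.
\end{theorem}

Heeger and Hermelin~\cite{HH} later showed that the problem is W[1]-hard in $\nu_p$ alone and in $\nu_w$ alone. The case of one due date and few processing times had been shown to be FPT by Etscheid \emph{et al.}~\cite{EKMR}.

The proof of Theorem~\ref{thm:fpt} in~\cite{HKPS} has a separate interchange argument and mixed integer program for each pair of parameters. Two of the programs involve convex piecewise linear functions, and the third needs a rounding procedure. They are solved by the algorithm of Lenstra~\cite{Lenstra} or that of Dadush \emph{et al.}~\cite{DPV}. Extensions to batching by Hermelin, Mnich and Omlor~\cite{HMO}, and to release dates by Kaul, Mnich and Molter~\cite{KMM}, each contain two of the three cases. They too build separate programs for different parameters and rely on Lenstra's algorithm.

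\subsection{Our contribution}

Say that job $j$ \emph{dominates} job $\ell$ if
\[
p_j\le p_\ell,\qquad w_j\ge w_\ell,\qquad d_j\ge d_\ell .
\]
A \emph{chain} is a sequence of jobs in which each job dominates all later ones.

\begin{theorem}
\label{thm:chains}
Given an instance $I$ of $\prob$ and a partition of its jobs into $k$ chains, an optimal schedule can be found in $2^{O(k^2)}\cdot|I|^{O(1)}$ time.
\end{theorem}

Theorem~\ref{thm:fpt} follows at once. Jobs that agree in two of their three numbers form a chain when sorted by the third, so we may take $k\le\min\{\nu_d\nu_p,\nu_d\nu_w,\nu_p\nu_w\}$. Theorem~\ref{thm:chains} also covers other instances, since even a single chain can have $\nu_d=\nu_p=\nu_w=n$.

The proof is simpler in two ways. First, one inequality (Lemma~\ref{lem:chain}) about the ordinary linear relaxation replaces the three formulations and their interchange, convexity and rounding arguments. For a reader who accepts Lenstra's theorem, as the earlier proofs do, this inequality finishes the proof. Second, Lenstra's theorem can be dispensed with. Our integer quantities count jobs, so they are at most $n$, and we can afford a number of steps proportional to $n$ rather than to $\lg n$. A procedure with three rules and a linear potential function then suffices.

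\subsection{Roadmap and techniques}

Section~\ref{sec:chains} reduces the problem to making $k$ sums of variables integral. Its rounding is the one used in~\cite{HKPS} for $\nu_p+\nu_w$; our observation is that it works on any chain, and treats the objective and the constraints alike. Dominance rules are a familiar tool for this problem (see, \emph{e.g.},~\cite{VB}), and the general idea of imposing integrality on a few sums only is studied by Bader \emph{et al.}~\cite{BHWZ}.

Section~\ref{sec:sums} shows how to make these sums integral. The procedure is a pared-down form of the generalized basis reduction of Lov\'asz and Scarf~\cite{LS}. The quantities $h_i$ and the exchange step come from their work, branching on hyperplanes from Lenstra~\cite{Lenstra}, and the successive rounding resembles that of Babai~\cite{Babai}. What we add is a short analysis, including the size of the numbers, for sums bounded by $n$.

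Section~\ref{sec:poly} proves Theorem~\ref{thm:poly} with the Lawler--Moore recursion, in the list form used for Knapsack by Nemhauser and Ullmann~\cite{NU}. One algorithm serves both parameters. It needs none of the heaps in the arXiv version of~\cite{HKPS}, which the dynamic programs of~\cite{HMO} also avoid.

\section{An FPT algorithm for few chains}
\label{sec:chains}

In this section we prove Theorem~\ref{thm:chains}, leaving one lemma to the next section. Call a set $E$ of jobs \emph{feasible} if $\sum_{j\in E:\,d_j\le d}p_j\le d$ for every due date $d$. We start with a standard fact.

\begin{lemma}
\label{lem:edd}
The early jobs of any schedule form a feasible set. Conversely, if a feasible set is processed first, in non-decreasing order of due dates, then all its jobs are early.
\end{lemma}

\begin{proof}
The early jobs with due date at most $d$ are all processed within $[0,d]$, which gives the first claim. For the second, a job $\ell$ of the feasible set $E$ ends by time $\sum_{j\in E:\,d_j\le d_\ell}p_j\le d_\ell$. \qed
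\end{proof}

It therefore suffices to find a feasible set of maximum weight. For an integer $W$, let $P_W$ be the polytope of all $x\in[0,1]^n$ satisfying
\begin{align}
\sum_{j:\,d_j\le d}p_jx_j&\le d\qquad\text{for every due date }d, \label{eq:due}\\
\sum_{j}(-w_j)x_j&\le -W. \label{eq:weight}
\end{align}
Its $0/1$ points are the indicator vectors of the feasible sets of weight at least $W$. Let $\mathcal S_1,\ldots,\mathcal S_k$ be the given chains, and define the \emph{chain sums} $y_i(x)=\sum_{j\in\mathcal S_i}x_j$.

\begin{lemma}
\label{lem:chain}
Let $x\in P_W$ have integral chain sums. Then the set consisting of the first $y_i(x)$ jobs of each chain $\mathcal S_i$ is feasible and has weight at least $W$.
\end{lemma}

\begin{proof}
Let $\tilde x$ be the indicator vector of this set, and let $\sum_j\alpha_jx_j\le\beta$ be any of the inequalities (\ref{eq:due}) and (\ref{eq:weight}). The coefficients $\alpha_j$ are non-decreasing along each chain. In (\ref{eq:weight}) they are the negated weights. In (\ref{eq:due}) they are zero until the due dates drop to $d$ or below, and from there on they are the processing times.

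Hence for each chain $\mathcal S_i$ there is a number $\tau$ such that, within this chain, $\alpha_j\le\tau$ when $\tilde x_j=1$ and $\alpha_j\ge\tau$ when $\tilde x_j=0$. Since $y_i(\tilde x)=y_i(x)$,
\[
\sum_{j\in\mathcal S_i}\alpha_j(\tilde x_j-x_j)=\sum_{j\in\mathcal S_i}(\alpha_j-\tau)(\tilde x_j-x_j)\le0,
\]
as $0\le x_j\le1$ makes every term of the second sum non-positive. Adding over the chains gives $\sum_j\alpha_j\tilde x_j\le\beta$. Thus $\tilde x\in P_W$. \qed
\end{proof}

So a feasible set of weight at least $W$ exists if and only if $P_W$ has a point with integral chain sums, and any such point yields such a set.

\begin{lemma}
\label{lem:sums}
For an integer $0\le W\le\sum_jw_j$, one can find a point of $P_W$ with integral chain sums, or determine that there is none, in $2^{O(k^2)}\cdot|I|^{O(1)}$ time.
\end{lemma}

Binary search on $W$ now finds a feasible set of maximum weight with $O(|I|)$ applications of Lemma~\ref{lem:sums}, which proves Theorem~\ref{thm:chains}.

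\section{An FPT algorithm for integral chain sums}
\label{sec:sums}

The task in Lemma~\ref{lem:sums} is a mixed integer linear program with $k$ integer variables, so its fixed-parameter tractability could be quoted from~\cite{Lenstra}. In this section we prove the lemma directly.

We maintain a polytope $P$, linear forms $f_1,\ldots,f_k$ on $\mathbb R^n$, and an index $s$ such that each of $f_1,\ldots,f_s$ is an integer constant on $P$. We look for a point of $P$ at which all $k$ forms are integers. Initially $P=P_W$, $f_i=y_i$ and $s=0$.

If $P$ is empty, the current branch of the search fails. Otherwise, define for $i=1,\ldots,k$
\[
V_i=\{\,b-a:\ a,b\in P,\ f_\ell(b-a)=0\text{ for all }\ell<i\,\},\qquad h_i=\max_{v\in V_i}f_i(v).
\]
Thus $h_i$ measures how far $f_i$ can move in $P$ while the earlier forms stay fixed. Each $V_i$ is convex and symmetric about the origin, so $|f_i|\le h_i$ on $V_i$. One linear program gives $h_i$, together with points $a_i,b_i\in P$ such that $v_i=b_i-a_i$ attains the maximum.

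Call an index $i>s$ \emph{narrow} if $h_i<k\,8^{k-i}$. Exactly one of the following rules applies.
\begin{description}
\item[Round.] If no index is narrow, output the point given by Lemma~\ref{lem:round} below and stop.
\item[Branch.] If $s+1$ is narrow, then for each integer $t$ in the interval $f_{s+1}(P)$, recurse with the equation $f_{s+1}(x)=t$ added to $P$ and with $s$ increased by one.
\item[Exchange.] Otherwise, let $i+1$ be the first narrow index, so that $i>s$. Subtract from each $f_\ell$ with $\ell>i$ an integer multiple of $f_i$, chosen so that afterwards
\begin{equation}
\label{eq:reduced}
|f_\ell(v_i)|\le h_i/2 .
\end{equation}
Then swap $f_i$ and $f_{i+1}$, and recurse.
\end{description}
In an exchange, $i+1$ is narrow and $i$ is not, so
\begin{equation}
\label{eq:gap}
h_i\ge1\qquad\text{and}\qquad h_{i+1}\le h_i/8 .
\end{equation}
In particular $f_i(v_i)=h_i>0$, so (\ref{eq:reduced}) can be achieved. An exchange does not alter the set of points at which all forms are integers, and a branching loses no such point of $P$. It remains to justify the first rule and to bound the running time.

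\begin{lemma}
\label{lem:round}
If no index is narrow, then a point of $P$ at which all forms are integers can be computed in polynomial time.
\end{lemma}

\begin{proof}
By convexity, $x=\frac1k\sum_{i=1}^k(a_i+\theta_iv_i)$ lies in $P$ for all $\theta\in[0,1]^k$. Start with $\theta=0$, and treat $i=s+1,\ldots,k$ in turn. As $\theta_i$ goes from $0$ to $1$, the value $f_i(x)$ grows linearly by $h_i/k\ge1$, so we can choose $\theta_i$ to make it an integer. This does not affect the earlier forms, which vanish on $v_i$. \qed
\end{proof}

\begin{lemma}
\label{lem:potential}
An exchange decreases $\Phi=\sum_{\ell=1}^k8^{k-\ell}h_\ell$ by at least $1$.
\end{lemma}

\begin{proof}
The subtractions change no $V_\ell$ and no $h_\ell$. This is clear for $\ell\le i$, and for $\ell>i$ the definition of $V_\ell$ includes the condition $f_i=0$, under which the old and new forms agree. Let $f_1,\ldots,f_k$ now denote the forms just before the swap. The swap changes only $h_i$ and $h_{i+1}$, say to $h_i'$ and $h_{i+1}'$.

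The value $h'_{i+1}$ is the maximum of $f_i$ over a subset of $V_i$, so $h'_{i+1}\le h_i$. The value $h'_i$ equals $f_{i+1}(u)$ for some $u\in V_i$. Put $\lambda=f_i(u)/h_i\in[-1,1]$. The vector $(u-\lambda v_i)/2$ lies in $V_i$ by convexity and symmetry, and $f_i$ vanishes on it, so it lies in $V_{i+1}$. By (\ref{eq:reduced}) and (\ref{eq:gap}),
\[
h_i'=f_{i+1}(u-\lambda v_i)+\lambda f_{i+1}(v_i)\le2h_{i+1}+\tfrac12h_i\le\tfrac34h_i .
\]
Thus $\Phi$ drops by at least $8^{k-i}h_i/4-8^{k-i-1}h_i=8^{k-i-1}h_i\ge1$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:sums}]
Initially every $h_i$ is at most $n$, so $\Phi\le8^kn$. A branching only shrinks $P$ and cannot increase $\Phi$. As $\Phi\ge0$, each path of the search tree contains at most $8^kn$ exchanges, and it contains at most $k$ branchings. At a branching, $f_1,\ldots,f_s$ are constant on $P$, so the interval $f_{s+1}(P)$ has length $h_{s+1}<k8^k$. The tree therefore has at most $(k8^k)^k$ leaves and $2^{O(k^2)}n$ nodes. Each node solves $O(k)$ linear programs.

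Finally, we bound the numbers in these programs. At all times the vector $y=(y_1,\ldots,y_k)$ of chain sums can be written as $y=\sum_\ell m_\ell f_\ell$, where $m_1,\ldots,m_k$ are the columns of an integer matrix $M$ of determinant $\pm1$. Indeed, $M$ starts as the identity, and an exchange adds integer multiples of later columns to column $i$ and then swaps two columns. Let $\mu\ge1$ be the largest absolute value of an entry of $M$ before an exchange, and let $m_i'$ be the new column. Evaluating at $v_i$ just before the swap gives
\[
y(v_i)=h_i\,m_i'+\sum_{\ell>i}f_\ell(v_i)\,m_\ell .
\]
Since $\|y(v_i)\|_\infty\le n$, it follows from (\ref{eq:reduced}) and $h_i\ge1$ that $\|m_i'\|_\infty\le n+k\mu\le(n+k)\mu$. So the entries of $M$ never exceed $(n+k)^{8^kn}$ in absolute value. The coefficients of the forms are entries of $M^{-1}$, and by Cramer's rule they are integers with $2^{O(k)}n^{O(1)}$ bits. The same holds for the integers $t$, which are values of these forms on $[0,1]^n$. Each linear program thus has encoding length $2^{O(k)}|I|^{O(1)}$, and the total time is $2^{O(k^2)}|I|^{O(1)}$. \qed
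\end{proof}

This completes the proof of Theorem~\ref{thm:chains}, and with it that of Theorem~\ref{thm:fpt}.

\section{A polynomial-time algorithm for constant \boldmath{$\nu_w$} or \boldmath{$\nu_p$}}
\label{sec:poly}

We now prove Theorem~\ref{thm:poly}. Number the jobs so that $d_1\le\cdots\le d_n$, and write $p(E)$ and $w(E)$ for the total processing time and weight of a set $E$. For $E\subseteq\{1,\ldots,j-1\}$, the set $E\cup\{j\}$ is feasible if and only if $E$ is feasible and $p(E)+p_j\le d_j$.

Say that a pair $(T,W)$ \emph{covers} a pair $(T',W')$ if $T\le T'$ and $W\ge W'$. Let $L_0=\{(0,0)\}$, and obtain $L_j$ from the set
\begin{equation}
\label{eq:list}
L_{j-1}\ \cup\ \{(T+p_j,\,W+w_j):\ (T,W)\in L_{j-1},\ T+p_j\le d_j\}
\end{equation}
by deleting every pair that is covered by a different one.

\begin{lemma}
\label{lem:list}
Every pair in $L_j$ equals $(p(E),w(E))$ for some feasible $E\subseteq\{1,\ldots,j\}$. For every such $E$, some pair in $L_j$ covers $(p(E),w(E))$.
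\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. The first claim follows from the criterion above. For the second, take $(T,W)\in L_{j-1}$ covering the pair of $E\setminus\{j\}$. If $j\notin E$, it covers the pair of $E$. If $j\in E$, then $T+p_j\le p(E)\le d_j$, so $(T+p_j,W+w_j)$ belongs to (\ref{eq:list}) and covers the pair of $E$. Since covering is a partial order, every deleted pair is covered by one that remains. \qed
\end{proof}

The largest weight in $L_n$ is therefore the maximum weight of a feasible set, and back pointers recover the set. With $L_{j-1}$ sorted by $T$, one merge and one scan produce $L_j$ in sorted order with $O(|L_{j-1}|)$ operations.

Two distinct pairs of $L_j$ differ in \emph{both} coordinates, since otherwise one would cover the other. Suppose that the weights, or the processing times, take $\nu$ distinct values, with multiplicities $n_1,\ldots,n_\nu$. The corresponding coordinate is determined by how many jobs of each value are chosen, so
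\[
|L_j|\le\prod_{i=1}^{\nu}(n_i+1)\le2n^{\nu},
\]
where we use that $n_i+1\le n$ when $\nu\ge2$. The algorithm thus performs $O(n^{\nu+1})$ operations, which proves Theorem~\ref{thm:poly}.

\section{Summary and future work}

The three cases of Theorem~\ref{thm:fpt} have a common explanation. The jobs split into few chains, and along a chain every inequality of the linear relaxation prefers the same jobs. Only the chain sums need to be integral, and linear programming with three elementary rules can make them so. A partition into the fewest chains can be found by bipartite matching~\cite{Fulkerson}, with ties between identical jobs broken by index. Hence the problem is FPT in the width of the dominance order.

We have not tried to optimize the factor $2^{O(k^2)}$. Lemma~\ref{lem:chain} can be combined with any algorithm for mixed integer linear programs, and it needs no more integer variables than the formulations of~\cite{HKPS}. It would be interesting to know whether a similar common argument covers the variants with batches or release dates~\cite{HMO,KMM}.

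\begin{thebibliography}{99}

\bibitem{Babai}
L.~Babai. On Lov\'asz' lattice reduction and the nearest lattice point problem. \emph{Combinatorica}, 6:1--13, 1986.

\bibitem{BHWZ}
J.~Bader, R.~Hildebrand, R.~Weismantel, and R.~Zenklusen. Mixed integer reformulations of integer programs and the affine TU-dimension of a matrix. arXiv:1508.02940, 2015.

\bibitem{DPV}
D.~Dadush, C.~Peikert, and S.~Vempala. Enumerative lattice algorithms in any norm via M-ellipsoid coverings. In \emph{Proc.\ FOCS}, 2011. arXiv:1011.5666.

\bibitem{EKMR}
M.~Etscheid, S.~Kratsch, M.~Mnich, and H.~R\"oglin. Polynomial kernels for weighted problems. \emph{Journal of Computer and System Sciences}, 84:1--10, 2017.

\bibitem{Fulkerson}
D.~R. Fulkerson. Note on Dilworth's decomposition theorem for partially ordered sets. \emph{Proceedings of the American Mathematical Society}, 7:701--702, 1956.

\bibitem{HH}
K.~Heeger and D.~Hermelin. Minimizing the weighted number of tardy jobs is W[1]-hard. In \emph{Proc.\ ESA}, 2024. arXiv:2401.01740.

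\bibitem{HKPS}
D.~Hermelin, S.~Karhi, M.~Pinedo, and D.~Shabtay. New algorithms for minimizing the weighted number of tardy jobs on a single machine. \emph{Annals of Operations Research}, 298:271--287, 2021. arXiv:1709.05751.

\bibitem{HMO}
D.~Hermelin, M.~Mnich, and S.~Omlor. Single machine batch scheduling to minimize the weighted number of tardy jobs. arXiv:1911.12350, 2019.

\bibitem{Karp}
R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103. Plenum Press, 1972.

\bibitem{KMM}
M.~Kaul, M.~Mnich, and H.~Molter. Single-machine scheduling to minimize the number of tardy jobs with release dates. arXiv:2408.12967, 2024.

\bibitem{Khachiyan}
L.~G. Khachiyan. A polynomial algorithm in linear programming. \emph{Doklady Akademii Nauk SSSR}, 244:1093--1096, 1979.

\bibitem{LM}
E.~L. Lawler and J.~M. Moore. A functional equation and its application to resource allocation and sequencing problems. \emph{Management Science}, 16:77--84, 1969.

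\bibitem{Lenstra}
H.~W. Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Mathematics of Operations Research}, 8:538--548, 1983.

\bibitem{LS}
L.~Lov\'asz and H.~E. Scarf. The generalized basis reduction algorithm. \emph{Mathematics of Operations Research}, 17:751--764, 1992.

\bibitem{Moore}
J.~M. Moore. An $n$ job, one machine sequencing algorithm for minimizing the number of late jobs. \emph{Management Science}, 15:102--109, 1968.

\bibitem{NU}
G.~L. Nemhauser and Z.~Ullmann. Discrete dynamic programming and capital allocation. \emph{Management Science}, 15:494--505, 1969.

\bibitem{Sahni}
S.~K. Sahni. Algorithms for scheduling independent tasks. \emph{Journal of the ACM}, 23:116--127, 1976.

\bibitem{VB}
F.~J. Villarreal and R.~L. Bulfin. Scheduling a single machine to minimize the weighted number of tardy jobs. \emph{IIE Transactions}, 15:337--343, 1983.

\end{thebibliography}

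\end{document}
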